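\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\plim}{\stackrel{\prob}{\longrightarrow}}
\newcommand{\dlim}{\stackrel{d}{\longrightarrow}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tri}{\triangle}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setenumerate{label={\normalfont(\roman*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Phase transitions and fluctuations of local clustering\\ in scale-free configuration models}
\author{Claude}
\date{Autonomous unpublished manuscript}

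\begin{document}
\maketitle

\begin{abstract}
We study the local clustering coefficient $c(k)$ of the erased configuration model with i.i.d.\ power-law degrees of exponent $\tau\in(2,3)$. Van der Hofstad, van Leeuwaarden and Stegehuis stated a law of large numbers for $c(k)$ with three ranges of $k$. We determine the limit law of $c(k)$ for every $\tau$ and all degrees $2\le k\le n^{\gamma}$, $\gamma<1$, including the critical windows. The three-range law holds for all $k$ if and only if $\tau\le(3+\sqrt5)/2$. Above this value the curve $k\mapsto c(k)$ has a dip, which we compute. For $\tau>1+\sqrt3$ there is a polynomial range of degrees in which $c(k)=0$ with high probability. At one end of this range the number of triangles has a Poisson limit, and at the other it converges to the number of edges of a Caron--Fox graph. Under a mild rate assumption on the degree distribution we also find the second-order term of $c(k)$, which is $1$-stable for small $k$.
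\end{abstract}

\section{Introduction}

In many real-world networks the degrees follow a power law with exponent $\tau\in(2,3)$, and the neighbors of a vertex tend to be adjacent. The second property is measured by the local clustering coefficient $c(k)$, the fraction of pairs of neighbors of degree-$k$ vertices that are joined by an edge. Empirically $c(k)$ decreases in $k$, which is often read as a sign of hierarchy \cite{RB,VPV}. To judge such a reading, one needs to know what $c(k)$ looks like in a single sample of a random graph that has no structure beyond its degrees.

For the erased configuration model this question was studied by van der Hofstad, van Leeuwaarden and Stegehuis \cite{HLS}, following work on the hidden-variable model \cite{SHLJ}. Their main theorem states that, in probability and with explicit constants, $c(k)$ behaves as
\begin{equation}\label{eq:old}
\begin{cases}
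n^{2-\tau}\log n & \text{for } k\ll n^{(\tau-2)/(\tau-1)} \quad\text{(Range I)},\\
n^{2-\tau}\log (n/k^2) & \text{for } n^{(\tau-2)/(\tau-1)}\lesssim k\ll\sqrt n \quad\text{(Range II)},\\
n^{5-2\tau}k^{2\tau-6} & \text{for } \sqrt n\ll k\ll d_{\max}\quad\text{(Range III)}.
\end{cases}
\end{equation}
Gao, van der Hofstad, Southwell and Stegehuis \cite{GHSS} later stated the same law for uniform random graphs with given degrees.

Range I cannot hold for all $\tau$. Take $\tau=2.9$ and $k\approx n^{0.2}$. There are about $n^{0.42}$ vertices of degree $k$, and \eqref{eq:old} would give them about $n^{-0.08}\log n$ triangles in total, whereas this number is an integer.

In this paper we find the limit law of $c(k)$ for all $\tau\in(2,3)$ and all $k$ up to and beyond the order of the maximal degree, under the assumptions of \cite{HLS}. There are two phase transitions, at
\[
\tau_1=\frac{3+\sqrt5}{2}\approx2.618\qquad\text{and}\qquad \tau_2=1+\sqrt3\approx2.732 .
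\]
For $\tau\le\tau_1$ we prove \eqref{eq:old}. For $\tau>\tau_1$ the limit is smaller in part of Range I, so that the limiting curve is not monotone. For $\tau>\tau_2$ the curve drops to zero on a polynomial range of degrees. We also obtain the limit laws at the ends of that range, and the fluctuations of $c(k)$.

Section~\ref{sec:basic} defines the model, and Section~\ref{sec:main} states the results and reduces the law of large numbers to two propositions. Section~\ref{sec:prelim} proves our main tool, an estimate for subgraph probabilities jointly with exact values of the erased degrees. Sections~\ref{sec:second} and~\ref{sec:minor} prove the two propositions, and Section~\ref{sec:limits} proves the distributional limits.

\section{Basic notions}\label{sec:basic}

\paragraph{Notation.}
We write $a\lesssim b$ for $a=O(b)$, $a\asymp b$ for $a\lesssim b\lesssim a$, and $a\ll b$ for $a=o(b)$. Further, $(k)_h=k(k-1)\cdots(k-h+1)$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-c})$ for every $c$. We abbreviate
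\[
\alpha=\tau-2\in(0,1),\qquad \varphi(z)=1-\me^{-z},\qquad \rho(z)=\varphi(z)/z .
\]

\paragraph{The configuration model.}
Let $D_1,\dots,D_n$ be independent copies of a positive integer random variable $D$ with
\begin{equation}\label{eq:tail}
p_j:=\prob(D=j)=Cj^{-\tau}(1+o(1))\qquad (j\to\infty).
\end{equation}
Put $\mu=\expec[D]$ and $\ell=\mu n$. Vertex $i$ receives $D_i$ half-edges. If their total is odd, a uniformly chosen vertex $\iota$ receives one more. Up to relabeling, this has the same law as giving it to vertex $n$. The half-edges are matched uniformly at random. Deleting loops and merging multiple edges yields the \emph{erased configuration model} $G$ \cite{BDM}. We write $\deg(w)$ for the degree of $w$ in $G$, which may differ from $D_w$.

\paragraph{Counting triangles.}
Let $N_k$ be the number of vertices $w$ with $\deg(w)=k$. Let $\tri_k$ be the number of pairs $(w,\{u,v\})$ such that $\deg(w)=k$ and $uvw$ is a triangle of $G$. Then
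\[
c(k)=\frac{\tri_k}{N_k\binom k2}.
\]
This is defined only when $N_k\ge1$, which is a rare event for $k\gg n^{1/\tau}$. We therefore state all results under
\[
\prob^*=\prob(\,\cdot\mid N_k\ge1).
\]
For $k\ll n^{1/\tau}$ the conditioning has no effect on the limits. Throughout, $k=k(n)$ is any sequence with $p_k>0$ and $2\le k\le n^\gamma$ for some fixed $\gamma<1$. In particular $p_k\asymp k^{-\tau}$.

\section{Main results}\label{sec:main}

The results are expressed in terms of
\begin{equation}\label{eq:param}
\begin{gathered}
\nu=np_k,\qquad m=\max\{\nu,1\},\qquad
H=\min\big\{n^{1/(\tau-1)},(mk)^{1/(\tau-2)}\big\},\qquad M=\min\{H,n/k\},\\
\lambda=mk^2n^{2-\tau},\qquad \Lambda=\log(\me+M^2/n).
\end{gathered}
\end{equation}
Here $m$ is the order of $N_k$, and $H$ is the order of the largest degree among the neighbors of degree-$k$ vertices. Let $A=-\Gamma(2-\tau)=\int_0^\infty z^{-1-\alpha}\varphi(z)\dd z$, let $\kappa=C^2A\mu^{-\tau}$, and let
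\[
\Psi(b,h)=b^{-2}\int_0^h\!\!\int_0^h(st)^{-\tau}\varphi(bs)\varphi(bt)\varphi(st)\dd s\dd t .
\]

\begin{theorem}[Many triangles]\label{thm:lln}
Suppose that $\lambda\Lambda\to\infty$, which is automatic when $k\gtrsim\sqrt n$. Then the following hold under $\prob^*$.
\begin{enumerate}
\item For $k\ll\sqrt n$,
\[
\frac{c(k)}{n^{2-\tau}\log(M^2/n)}\plim\kappa .
\]
\item For $k/\sqrt{\mu n}\to b\in(0,\infty)$,
\[
\frac{c(k)}{n^{2-\tau}}\plim C^2\mu^{-\tau}\Psi(b,\infty).
\]
\item For $k\gg\sqrt n$,
\[
\frac{c(k)}{n^{5-2\tau}k^{2\tau-6}}\plim \mu^{3-2\tau}C^2A^2 .
\]
\end{enumerate}
\end{theorem}

The limits in (ii) and (iii) are those of \cite[Theorems 3.1 and 3.2]{HLS}. Ranges I and II of that paper are what (i) becomes if the term $(mk)^{1/(\tau-2)}$ is dropped from $H$.

For the remaining $k$ we need a limiting graph. Take a Poisson process $(s_i)$ on $(0,\infty)$ with intensity $\zeta s^{1-\tau}\dd s$, and join each pair $i\ne j$ independently with probability $\varphi(s_is_j)$. This is the model of Caron and Fox \cite{CF} with stable weights and without loops. Its number of edges $X_\zeta$ is a.s.\ finite, because $\sum_is_i<\infty$. Let $\mathrm{Po}^+(\nu)$ be the Poisson law conditioned to be positive, with $\mathrm{Po}^+(0)$ the point mass at $1$.

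\begin{theorem}[Few triangles]\label{thm:few}
The following hold under $\prob^*$.
\begin{enumerate}
\item If $\lambda\Lambda\to0$, then $c(k)=0$ with probability tending to one.
\item If $m\to\infty$ and $\kappa\lambda\Lambda/2\to\theta\in(0,\infty)$, then $N_k/m\plim1$ and $\tri_k\dlim\mathrm{Poisson}(\theta)$.
\item If $\nu\to\nu_0\in[0,\infty)$ and $(C/\mu)k(\mu n)^{-(\tau-2)/2}\to\zeta\in(0,\infty)$, then
\[
(N_k,\tri_k)\dlim\Big(N,\sum_{i=1}^NX_\zeta^{(i)}\Big),
\]
where $N\sim\mathrm{Po}^+(\nu_0)$ and the copies $X_\zeta^{(i)}$ of $X_\zeta$ are all independent.
\end{enumerate}
\end{theorem}

Every sequence $k(n)$ has a subsequence covered by one of these theorems. Indeed, if $\lambda\Lambda\asymp1$ and $m$ is bounded, then $k\lesssim n^{\alpha/2}$, so that $\Lambda\asymp1$ and $k\asymp n^{\alpha/2}$. In terms of exponents we get the following phase diagram.

\begin{corollary}\label{cor:phase}
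\begin{enumerate}
\item If $\tau\le\tau_1$, then the three limits of \cite[Theorem 3.1]{HLS} hold under $\prob^*$ throughout their ranges.
\item Let $\tau>\tau_1$ and $k=n^{\beta+o(1)}$, where $\beta\in[0,\frac12)$ lies outside $[\frac{3-\tau}{\tau-2},\frac{\tau-2}2]$. This interval is empty for $\tau<\tau_2$. Then, under $\prob^*$,
\[
\frac{c(k)}{\kappa n^{2-\tau}\log n}\plim
\begin{cases}
\frac{3-\tau}{\tau-1} & \text{for }\beta\le\frac1{(\tau-1)^2},\\[3pt]
\frac{2-2(\tau-1)\beta}{\tau-2}-1 & \text{for }\frac1{(\tau-1)^2}\le\beta\le\frac1\tau,\\[3pt]
\frac{2\beta}{\tau-2}-1 & \text{for }\frac1\tau\le\beta\le\frac{\tau-2}{\tau-1},\\[3pt]
1-2\beta & \text{for }\frac{\tau-2}{\tau-1}\le\beta .
\end{cases}
\]
\item If $\tau>\tau_2$ and $k=n^{\beta+o(1)}$ with $\frac{3-\tau}{\tau-2}<\beta<\frac{\tau-2}2$, then $\prob^*(c(k)=0)\to1$.
\end{enumerate}
In particular, for every $\tau>\tau_1$ the Range I limit of \cite{HLS} fails for some $k$ with $N_k\plim\infty$.
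\end{corollary}

\begin{proof}
Since $m\asymp\max\{nk^{-\tau},1\}$, we have $mk\gtrsim n^{1/\tau}$ and $\lambda\gtrsim n^{2/\tau-\alpha}$. The condition $\tau\le\tau_1$ means that $\tau\alpha\le\tau-1$. It gives $H\asymp n^{1/(\tau-1)}$ and $\lambda\to\infty$, which proves (i). For $k=n^{\beta+o(1)}$, the exponent of $mk$ is $\max\{1-(\tau-1)\beta,\beta\}$ and that of $\lambda$ is $\max\{1-\alpha-\alpha\beta,2\beta-\alpha\}$. Theorems~\ref{thm:lln}(i) and~\ref{thm:few}(i) now give (ii) and (iii). For the last claim, take $\beta\in((\tau-1)^{-2},\tau^{-1})$ different from $\frac{3-\tau}{\tau-2}$ and $\frac{\tau-2}{2}$.
\end{proof}

\paragraph{Most likely configurations.}
Here is the intuition for $k\ll\sqrt n$. As found in \cite{HLS}, the mean of $\tri_k$ given the degrees comes from triangles with $D_uD_v\approx n$. Every dyadic scale of the larger of these two degrees, from $\sqrt n$ to $\min\{n^{1/(\tau-1)},n/k\}$, contributes about $\lambda$. However, the degree-$k$ vertices have only about $mk$ half-edges, and each reaches a vertex of degree above $x$ with probability about $x^{2-\tau}$. Scales above $(mk)^{1/(\tau-2)}$ thus contribute to the mean but are absent from a typical graph. This causes the transition at $\tau_1$. The transition at $\tau_2$ occurs when the remaining scales no longer produce a single triangle.

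These effects do not show up in the variance estimate of \cite[Lemma 5.7]{HLS}. For instance, the bound on $V^{(3)}$ there replaces the expected number of triangles at a vertex by the expected clustering coefficient, which loses a factor of order $k^2$.

\paragraph{Fluctuations.}
Since only logarithmically many scales contribute, the convergence in Theorem~\ref{thm:lln}(i) is slow and the next term matters. Let $\psi=\Gamma'/\Gamma$ and
\[
\Phi(k)=\frac{c(k)}{\kappa n^{2-\tau}}+\log(\mu n)+\psi(2-\tau).
\]
For a unit-rate Poisson process $(\Gamma_i)$ on $(0,\infty)$, let
$\cL=\lim_{T\to\infty}\big(\sum_{\Gamma_i\le T}\Gamma_i^{-1}-\log T\big)$.
This variable has a totally skewed $1$-stable (Landau) law. For an integer $N\ge1$ and $a>0$, take a Poisson process $(x_i)$ with intensity $Cx^{-\tau}\dd x$ and independent marks $Y_i\sim\mathrm{Bin}(N,\varphi(ax_i))$, and let
\begin{equation}\label{eq:Z}
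Z(N,a)=\lim_{\varepsilon\downarrow0}\Big(\frac{2}{CNa}\sum_{x_i>\varepsilon}Y_ix_i^{\tau-2}+2\log\varepsilon\Big).
\end{equation}

\begin{theorem}[Second order]\label{thm:fluct}
Suppose that $p_j=Cj^{-\tau}(1+o(1/\log^2j))$, that $k\ll\sqrt n$ and that $\lambda\gg\Lambda$. Put $k_*=n^{(\tau-2)/(\tau-1)}$. The following hold under $\prob^*$.
\begin{enumerate}
\item If $k\ll k_*\ll mk$, then
$\displaystyle \frac{\tau-1}2\,\Phi(k)-\log\frac{Cn}{\tau-1}\dlim\cL$.
\item If $mk\ll k_*$, then
$\displaystyle \frac{\tau-2}2\,\Phi(k)-\log\frac{CkN_k}{\mu(\tau-2)}\dlim\cL$.
\item If $k\gg k_*$, then $\Phi(k)-2\log(\mu n/k)\plim2\psi(2)$.
\item For any $k\lesssim k_*$, let $a=k/(\mu k_*)$ and $N\sim\mathrm{Po}^+(\nu)$. Then the L\'evy--Prokhorov distance between the laws of
$\big(N_k/m,\ \Phi(k)-\frac2{\tau-1}\log n\big)$ and $\big(N/m,\ Z(N,a)\big)$ tends to zero.
\end{enumerate}
\end{theorem}

Part (i) includes every fixed $k$, and part (iv) describes the crossovers between the other parts. The condition $\lambda\gg\Lambda$ holds for all $k$ when $\tau<\tau_2$.

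\paragraph{Related models and statistics.}
Stable limits are known for the average nearest neighbor degree \cite{S,YHL} and for global clustering in the configuration model before erasure \cite{HHLS}. The threshold $n^{1/\tau}$ for the presence of a given degree appears in \cite{YHL}, and Caron--Fox graphs arise as limits of samples from configuration models in \cite{BCDS}. Self-averaging of $c(k)$ is studied through overlapping pairs of triangles in \cite{SHL}. For hyperbolic random graphs, a law of large numbers for $c(k)$ with $k\ll n^{1/\tau}$ is proved in \cite{FHMS}. For infinite-mean weights, the annealed clustering function is computed in \cite{CHG}.

We do not treat uniform random graphs, but Range I needs a restriction there too. The edge probabilities of \cite{GHSS} give $\expec[\tri_k]\lesssim N_kk^2n^{2-\tau}\log n$, which can tend to zero. We also note that our theorems concern one sequence $k(n)$ at a time, as in \cite{HLS}. We do not prove convergence simultaneously in $k$.

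\subsection{Overview of the proof}
We follow \cite{HLS} in splitting the triangles into a main part, treated by second moments, and a minor part, treated by first moments. The split itself is different. Section~\ref{sec:cond} defines a set $\cD$ of \emph{admissible} degrees, which omits very small degrees and a narrow window around $k$. Let $\tri_k(h)$ be the contribution to $\tri_k$ of the triangles with $D_u,D_v\in\cD\cap[1,h]$. Let $F_n$ be the asymptotic value of $c(k)$ claimed in Theorem~\ref{thm:lln}, and let
\[
f_0=\begin{cases}n^{-\alpha}&\text{for }k\le\sqrt n,\\ n^{1-2\alpha}k^{2\alpha-2}&\text{for }k>\sqrt n.\end{cases}
\]

\begin{proposition}[Main contribution]\label{prop:major}
In each case of Theorem~\ref{thm:lln} and for fixed $K\ge1$, under $\prob^*$,
\[
\frac{\tri_k(KH)}{N_k\binom k2F_n}\plim1 .
\]
\end{proposition}

\begin{proposition}[Minor contributions]\label{prop:minor}
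There is $\delta>0$ such that, for all $K\ge1$,
\[
\limsup_{n\to\infty}\prob^*\big(\tri_k-\tri_k(KH)>n^{-\delta}mk^2f_0\big)\lesssim K^{-\alpha}.
\]
\end{proposition}

If $k\ll\sqrt n$ and $\Lambda$ is bounded, then $(mk)^{1/\alpha}\lesssim\sqrt n$. Thus,
\begin{equation}\label{eq:Lam}
k\ll\sqrt n\ \text{ and }\ \Lambda\lesssim1\quad\Longrightarrow\quad\lambda\lesssim1/m .
\end{equation}
Hence $\Lambda\to\infty$ in Theorem~\ref{thm:lln}(i), and $f_0\lesssim F_n$ in all three cases. Moreover $m/N_k$ is tight, by Lemma~\ref{lem:Nk} below. Theorem~\ref{thm:lln} therefore follows from the two propositions by letting $K\to\infty$.

\section{Preliminaries}\label{sec:prelim}

Fix constants
\[
\max\Big\{\frac1\tau,\frac\alpha{1+\alpha}\Big\}<\gamma_0<\frac12,\qquad
\max\Big\{\gamma,\frac1{1+\alpha}\Big\}<\gamma_1<1,\qquad \eta=\frac{1-\gamma_1}2 .
\]
The letter $\delta$ denotes a small positive constant, depending only on $\tau,\gamma_0,\gamma_1$, that we decrease finitely many times. Our error terms involve
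\[
\xi_n=n^{-\delta}+\sup_{j\ge n^\delta}|p_jj^\tau/C-1| .
\]
We have $\xi_n\to0$, and $\xi_n=o(1/\log^2n)$ under the assumption of Theorem~\ref{thm:fluct}.

We use the standard \emph{growth step} for uniform matchings. To add points $e,e'$ to a uniform matching of $L$ points, choose one of $L+1$ options uniformly. Either match $e$ with $e'$, or choose an old point, match it with $e$, and match its former partner with $e'$. The result is again uniform.

\subsection{Conditioning on the degrees}\label{sec:cond}
Since $\{N_k\ge1\}$ can be rare, even truncating the degrees needs an argument.

\begin{lemma}\label{lem:trunc}
$\prob(\max_iD_i>n^{\gamma_1},\,N_k\ge1)=o(\nu/m)$.
\end{lemma}

\begin{proof}
We have $\prob(\max_iD_i>n^{\gamma_1})\to0$ and $\nu/m=\min\{\nu,1\}$. It thus suffices to show that $\prob(\max_iD_i>n^{\gamma_1},\deg(1)=k)=o(p_k)$.

Condition on $\iota$ and $D_2,\dots,D_n$. Vertex $1$ has $d$ half-edges with probability $O(d^{-\tau})$. For each parity of $d$ the half-edges of the other vertices are determined. Let $L$ be their number. Let $U_d$ be the erased degree of vertex $1$ when it has $d$ half-edges, coupled in $d$ by the growth step. Then $U_{d+2}\ge U_d$, with strict inequality if the chosen point belongs to one of the $n-1-U_d$ non-neighbors. Hence
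\[
\sum_{d\ge d_0}d^{-\tau}\prob(U_d=k)\le\sum_{d\ge d_0}d^{-\tau}\frac{L+d+1}{n-1-k}\,\prob(U_d=k<U_{d+2})\lesssim d_0^{-\tau}\,\frac{L+d_0}n ,
\]
because the events $\{U_d=k<U_{d+2}\}$ are disjoint.

With $d_0=n^{\gamma_1}$ this gives $\prob(D_1>n^{\gamma_1},\deg(1)=k)\lesssim n^{-\tau\gamma_1}=o(p_k)$. With $d_0=k$ it bounds the remaining probability by a constant times $p_k\expec[1+L/n;\,\max_{i\ge2}D_i>n^{\gamma_1}]$. This is $o(p_k)$, since $L/n$ is uniformly integrable.
\end{proof}

\emph{From now on we condition on $\max_iD_i\le n^{\gamma_1}$.} The $D_i$ remain i.i.d., and $p_j$ changes by a factor $1+O(1/n)$ for $j\le n^{\gamma_1}$. In this model $\prob(N_k\ge1)\asymp\nu/m$ by Lemma~\ref{lem:Nk}. Lemma~\ref{lem:trunc} then shows that $\prob^*$ changes by $o(1)$ in total variation. Put
\[
k^+=k(1+n^{-\alpha\eta/2})+\log^3n,\qquad
\cD=\{x\in\mathbb N: n^\eta\le x\le n^{\gamma_1},\ x\notin[k-1,k^+]\}.
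\]
We often use the following Chernoff bound. If each of $j$ trials succeeds with conditional probability at most $q$, then w.o.p.\ there are at most $2jq+\log^2n$ successes.

\begin{lemma}\label{lem:reg}
The following hold w.o.p., also given $\iota$ and a bounded number of the $D_i$.
\begin{enumerate}
\item There are $\ell+O(n^{1-\alpha\eta})$ half-edges.
\item Every set of at most $2n^{\gamma_1}$ vertices carries $O(n^{1-\alpha\eta})$ half-edges.
\item Every vertex $w$ with $\deg(w)=k$ has between $k$ and $k^+$ half-edges. In particular $D_w\notin\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sums $\sum_iD_i$ and $\sum_iD_i\mathbf 1\{D_i>n^\eta\}$ have means $\ell+O(n^{1-\alpha\eta})$ and $O(n^{1-\alpha\eta})$. Their terms are at most $n^{\gamma_1}$ and their variances are $O(n^{2-2\eta})$. By Bernstein's inequality they are w.o.p.\ within $n^{1-\alpha\eta}$ of their means. This gives (i), and also (ii) because $n^{\gamma_1}n^\eta=n^{1-\eta}$.

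Now pair the half-edges of $w$ one by one. By (i) and (ii), each pairing produces a loop or a repeated neighbor with conditional probability $O(n^{-\alpha\eta})$. Such a pairing wastes at most two half-edges of $w$, so the Chernoff bound gives (iii).
\end{proof}

All counts below are polynomially bounded, and the nonzero quantities we compare them with are at least a negative power of $n$. We may therefore assume any event that holds w.o.p.

\subsection{Subgraph probabilities with exact erased degrees}

\begin{lemma}\label{lem:hit}
Fix $h$, and let $n^{-2}\le\pi_1,\dots,\pi_h\lesssim n^{-2\eta}$. Consider $j\ge1$ successive draws, each hitting at most one of $h$ targets. Suppose that target $a$, as long as it has not been hit, is hit with conditional probability $(1+O(n^{-\delta}))\pi_a$. Then all targets are hit with probability
\[
(1+O(n^{-\delta}))\frac{(j)_h}{j^h}\prod_{a=1}^h\varphi(j\pi_a).
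\]
If the conditional probabilities are only $O(\pi_a)$, then this probability is $O(\prod_a\varphi(j\pi_a))$.
\end{lemma}

\begin{proof}
Drive the draws by uniform random variables, reserving disjoint intervals for the targets. This sandwiches the event between the same events for i.i.d.\ draws with probabilities $(1\pm O(n^{-\delta}))\pi_a$. Since $\varphi(cz)\le c\varphi(z)$ for $c\ge1$, both claims reduce to i.i.d.\ draws with probabilities $\pi_a$.

For $j\le n^\eta$, the probability lies between $(j)_h(1-\sum_a\pi_a)^j\prod_a\pi_a$ and $(j)_h\prod_a\pi_a$, and $j\pi_a\lesssim n^{-\eta}$. For $j>n^\eta$, compare with Poisson numbers of draws of means $j\pm j^{2/3}$. These enclose $j$ w.o.p., and under them the targets are hit independently.
\end{proof}

A \emph{pattern} is a fixed simple graph $F$ with $r\ge1$ pairwise non-adjacent \emph{roots} $w_1,\dots,w_r$ and $q\ge0$ \emph{non-roots} $u_1,\dots,u_q$. Give each root the weight $k$, and give $u_a$ the weight $x_a$. Let $g_F$ be the product, over the edges of $F$, of $\varphi(yy'/\ell)$, where $y,y'$ are the weights of the endpoints. Let
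\[
\chi_F=\prod_{i=1}^r\frac{(k)_{h_i}}{k^{h_i}},\qquad h_i=\text{degree of $w_i$ in $F$}.
\]
Identify the vertices of $F$ with distinct vertices of $G$, and put
\[
P_F=\prob\big(F\subseteq G,\ \deg(w_i)=k\text{ for all }i\ \big|\ D_{u_a}=x_a\text{ for all }a\big).
\]

\begin{proposition}\label{prop:pattern}
Uniformly in $x_1,\dots,x_q\le n^{\gamma_1}$, we have $P_F\lesssim p_k^rg_F$. If all $x_a\ge n^\eta$, and if $r=1$ or $k\le n^{\gamma_0}$, then
\[
P_F=(1+O(\xi_n))\,p_k^r\chi_Fg_F .
\]
\end{proposition}

\begin{proof}
Condition on $\iota$ and on all $D_v$ with $v\notin\{w_1,\dots,w_r\}$. Call the half-edges of these vertices $v$ the \emph{pool}. We may assume that the pool satisfies Lemma~\ref{lem:reg}(i) and (ii). Until the last paragraph, suppose that $\iota$ is not a root.

Let $w_i$ have $d_i$ half-edges, of which $j_i$ are matched into the pool, and put $J=\sum_ij_i$. The other half-edges of the roots form \emph{internal pairs}. By Lemma~\ref{lem:reg}(iii), only $k\le d_i\le k^+$ and $k-r\le j_i\le k^+$ matter. Given the $d_i$ and the internal pairs, the partners of the roots are disjoint uniform samples of sizes $j_1,\dots,j_r$ from the pool. The rest of the pool is matched uniformly.

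If $w_i$ is adjacent to $s_i$ other roots, then $\deg(w_i)=k$ means that its sample meets exactly $k-s_i$ vertices. Let $Q_{\bs}(\bj)$ be the probability that, for every $i$, the $i$th sample meets exactly $k-s_i$ vertices, among them all $F$-neighbors of $w_i$. Write $g_F=g'g''$, where $g'$ collects the edges at the roots.

\emph{Step 1: edges between non-roots.}
After drawing the samples, pair the free half-edges of $u_1,\dots,u_q$ in turn. In total $O(n^{\gamma_1})$ pairings are made. So if $x_a\ge n^\eta$, then w.o.p.\ only a fraction $O(n^{-\delta})$ of the half-edges of $u_a$ is ever chosen as a partner. Apply Lemma~\ref{lem:hit} to the turn of each $u_a$, with its $F$-neighbors $u_b$, $b>a$, as targets. It follows that the edges between non-roots contribute a factor $(1+O(n^{-\delta}))g''$ if all $x_a\ge n^\eta$, and a factor $O(g'')$ in general.

\emph{Step 2: the samples.}
We claim that, summing over $j_1,\dots,j_r\le k^+$,
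\begin{equation}\label{eq:Q}
\sum_{\bj}Q_{\bs}(\bj)\lesssim g',\qquad
\sum_{\bj}Q_{\boldsymbol 0}(\bj)\prod_ip_{j_i}=(1+O(\xi_n))p_k^r\chi_Fg',
\end{equation}
where the second formula assumes that all $x_a\ge n^\eta$.

First take one root and a fixed pool. Draw half-edges without replacement, and let $T_h$ be the time at which the $h$th distinct vertex appears. The first $j$ draws meet exactly $k$ vertices if and only if $T_k\le j<T_{k+1}$. Let $\mathcal E$ be the event that the first $k$ distinct vertices include all $F$-neighbors of the root. Each new vertex is chosen proportionally to its number of half-edges. By Lemmas~\ref{lem:reg} and~\ref{lem:hit}, $\prob(\mathcal E)=(1+O(n^{-\delta}))\chi_Fg'$ if all $x_a\ge n^\eta$, and $\prob(\mathcal E)\lesssim g'$ in general.

Given the past, whether the next draw repeats a vertex is independent of the order in which the unseen vertices will appear. So, even given the entire order of appearance, each draw up to time $T_{k+1}$ is a repeat with conditional probability $O(n^{-\alpha\eta})$. Given this order, therefore,
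\[
\expec[T_{k+1}-T_k]=1+O(n^{-\alpha\eta}),\qquad T_{k+1}\le k^+\text{ w.o.p.},\qquad \prob(T_{k+1}\ne k+1)\lesssim kn^{-\alpha\eta}.
\]
It follows that
\[
\expec\Big[\mathbf 1_{\mathcal E}\sum_{T_k\le j<T_{k+1}}p_j\Big]=(1+O(\xi_n))p_k\prob(\mathcal E).
\]
For $k\ge n^{\alpha\eta/2}$ this uses that $p_j=(1+O(\xi_n))p_k$ on $[k,k^+]$. For smaller $k$ it uses the first and third estimates, and $p_j\lesssim p_k$ for $j\ge k$. This is the second part of \eqref{eq:Q} for one root. The first part follows in the same way, with $k-s_i$ in place of $k$ and without the weights $p_j$.

For several roots, draw the samples successively. The residual pool still satisfies Lemma~\ref{lem:reg}(i) and (ii), and as in Step 1 each $u_a$ with $x_a\ge n^\eta$ loses only a fraction $O(n^{-\delta})$ of its half-edges. Summing over $j_r$, then over $j_{r-1}$, and so on, gives \eqref{eq:Q} for a fixed pool.

In fact the pool contains the extra half-edge at $\iota$ for one parity of $J$ and not for the other. Let $Q^+$ and $Q^-$ refer to the pools with and without it. The samples avoid this half-edge with probability $1-O(k^+/n)$, so that $Q^+\ge(1-O(k^+/n))Q^-$. The true $Q$ thus lies between $(1-O(k^+/n))Q^-$ and $(1+O(k^+/n))Q^+$. Both of these satisfy \eqref{eq:Q}.

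\emph{Step 3: the law of $\bj$ for $k\le n^{\gamma_0}$.}
Let $\sigma=(k^+)^2/n\lesssim n^{-\delta}$. Given $d_1,\dots,d_r\le k^+$, the probability of at least $s$ internal pairs is at most $(O(\sigma))^s$. Hence $\bj$ occurs without internal pairs with probability $(1+O(\sigma))\prod_ip_{j_i}$. It occurs with internal pairs and with all $d_i\in[k,k^+]$ with probability
\[
\lesssim p_k^r\sum_{s\ge1}(2s+1)^r(O(\sigma))^s\lesssim\sigma p_k^r .
\]
Together with Step 1 and \eqref{eq:Q}, this proves both claims. Here we use that $\chi_F\asymp1$ unless some $h_i>k$, in which case $P_F=\chi_F=0$.

\emph{Step 4: the law of $\bj$ for $k>n^{\gamma_0}$.}
Fix $\bj\in[k-r,k^+]^r$. For $d$ of the same parity as $J$, let $J_d$ be the number of root half-edges matched into the pool when the roots have $d$ half-edges in total. In a growth step, $J_d$ stays the same with probability $O((d+1)/n)$ and otherwise increases by two. So w.o.p.\ the sequence $(J_d)$ visits $J$, and does so only when $d-J\lesssim kn^{-\delta}$. The expected number of these visits is $1+O(n^{-\delta})$. The $J$ half-edges matched into the pool form a uniform subset, so $\bj$ has probability
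\[
\sum_d\prob(J_d=J)\binom dJ^{-1}\sum_{d_1+\dots+d_r=d}\ \prod_ip_{d_i}\binom{d_i}{j_i}.
\]
In the relevant terms $0\le d_i-j_i\le d-J\lesssim kn^{-\delta}$, so that $p_{d_i}=(1+O(\xi_n))p_k$. Moreover,
\[
\sum_{d_1+\dots+d_r=d}\ \prod_i\binom{d_i}{j_i}=\binom{d+r-1}{J+r-1}=(1+O(n^{-\delta}))\binom dJ .
\]
Thus $\bj$ has probability $(1+O(\xi_n))p_k^r=(1+O(\xi_n))\prod_ip_{j_i}$. Summing \eqref{eq:Q} over the finitely many $\bs$ gives the upper bound. For $r=1$ we have $s_1=0$, and the asymptotic formula follows.

Finally, $\iota$ is a root with probability $r/n$. In that case $(d_1,\dots,d_r)$ has probability $O(\prod_id_i^{-\tau})$, so all the upper bounds above still apply. This case contributes $O(p_k^rg_F/n)$.
\end{proof}

\begin{lemma}\label{lem:Nk}
We have $\prob(N_k\ge1)=(1+o(1))(1-\me^{-\nu})\asymp\nu/m$. Under $\prob^*$, $N_k/m\plim1$ if $\nu\to0$ or $\nu\to\infty$, and $N_k\dlim\mathrm{Po}^+(\nu_0)$ if $\nu\to\nu_0\in(0,\infty)$.
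\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:pattern} with $q=0$. Always $\expec[N_k]\sim\nu$ and $\expec[(N_k)_2]\lesssim\nu^2$, which settles the case $\nu\to0$. If $\nu\gtrsim1$, then $k\le n^{\gamma_0}$ and $\expec[(N_k)_r]\sim\nu^r$ for every $r$. Chebyshev's inequality and the method of moments settle the other cases.
\end{proof}

Consequently, for $X\ge0$,
\begin{equation}\label{eq:star}
\expec^*[X]\lesssim(m/\nu)\,\expec[X].
\end{equation}

\section{Second moment method on the main contribution}\label{sec:second}

\subsection{Expected number of triangles}
For $h\le n^{\gamma_1}$, let
\begin{equation}\label{eq:f}
f(h)=\frac{n^2}{k^2}\sum_{x,y\in\cD\cap[1,h]}p_xp_y\,\varphi\Big(\frac{kx}\ell\Big)\varphi\Big(\frac{ky}\ell\Big)\varphi\Big(\frac{xy}\ell\Big),\qquad t(h)=\binom k2f(h).
\end{equation}
By Proposition~\ref{prop:pattern}, $\expec[\tri_k(h)]=(1+O(\xi_n))\nu t(h)$. Since $\varphi(z)\le z$ and $\sum_yy^{-1-\alpha}\varphi(zy)\lesssim z^\alpha$,
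\begin{equation}\label{eq:g}
g(x):=n\sum_yp_y\,\varphi\Big(\frac{ky}\ell\Big)\varphi\Big(\frac{xy}\ell\Big)\lesssim\min\big\{k(x/n)^\alpha,\ x(k/n)^\alpha\big\}.
\end{equation}

\begin{lemma}\label{lem:inadm}
Extend the sum in \eqref{eq:f} to all $x,y\le n^{\gamma_1}$. Then the terms with $x\notin\cD$ or $y\notin\cD$ contribute $O(n^{-\delta}f_0)$ to $f$. Moreover,
\begin{equation}\label{eq:fPsi}
f(h)=(1+O(\xi_n))\,C^2\mu^{-\tau}n^{-\alpha}\,\Psi\big(k/\sqrt\ell,h/\sqrt\ell\big)+O(n^{-\delta}f_0).
\end{equation}
\end{lemma}

\begin{proof}
A single value $x$ contributes at most $nk^{-2}p_x\varphi(kx/\ell)g(x)\lesssim f_0/x$. To see this, use $\varphi(z)\le z$ and the first bound in \eqref{eq:g} when $k\le\sqrt n$. Otherwise use $\varphi(z)\le z^\alpha$ and the second bound. Thus the values $x\ge n^\eta$ in $[k-1,k^+]$ contribute $O(n^{-\delta}f_0)$.

The values $x<n^\eta$ contribute at most a constant times
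\begin{align*}
n^{-1}\sum_{x<n^\eta}\sum_{y\le n^{\gamma_1}}(xy)^{-\alpha}&\lesssim f_0\,n^{-(1-\alpha)\eta}&&\text{if }k\le\sqrt n,\\
nk^{-2}(k/n)^{1+\alpha}\sum_{x<n^\eta}x^{-\alpha}&\lesssim f_0\,(kn^{\eta-1})^{1-\alpha}&&\text{if }k>\sqrt n.
\end{align*}
This proves the first claim. The same bounds hold for the corresponding integrals. For $x,y\ge n^\eta$, replacing $p_x$ by $Cx^{-\tau}$ and the sum by an integral costs a factor $1+O(\xi_n)$. Rescaling both variables by $\sqrt\ell$ gives \eqref{eq:fPsi}.
\end{proof}

\subsection{Analysis of the asymptotic formula}

\begin{lemma}\label{lem:Psi}
\begin{enumerate}
\item For $b\le1$ and all $h$, $\Psi(b,h)\lesssim\log(\me+\min\{h,1/b\})$.
\item If $b\to0$ and $h\to\infty$, then $\Psi(b,h)/A=2I-\psi(2-\tau)+o(1)$, where $I=\int_b^{bh}\rho(z)\dd z/z$. Here $I=\log\min\{h,1/b\}+O(1)$ and $I=\log h+O(bh)$. If $bh\to\infty$, then $I=\log(1/b)+\psi(2)+o(1)$.
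\item Let $h\to\infty$. If $b\to b_0\in(0,\infty)$, then $\Psi(b,h)\to\Psi(b_0,\infty)<\infty$. If $b\to\infty$, then $\Psi(b,h)\sim A^2b^{2\alpha-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restricting to $t<s$ by symmetry and substituting $z=st$ gives
\[
\Psi(b,h)=2\int_0^h\rho(bs)G_b(s)\frac{\mathrm ds}s,\qquad G_b(s)=\int_0^{s^2}z^{-1-\alpha}\varphi(z)\rho(bz/s)\dd z ,
\]
where $\rho(0)=1$. We have $G_b\le G_0$, with $G_0(s)\lesssim s^{2-2\alpha}$ and $0\le A-G_0(s)\lesssim s^{-2\alpha}$. Since $\rho(z)\le\min\{1,1/z\}$, this gives (i).

Since $1-\rho(z)\le\min\{1,z\}$, the difference $G_0(s)-G_b(s)$ is $O((b/s)^\alpha)$ for $s\ge1$ and $O(bs)$ for $s\le1$. So replacing $G_b$ by $G_0$ changes $\Psi$ by $O(b^\alpha)$. By dominated convergence and Fubini's theorem,
\[
\Psi(b,h)-2AI\to2\int_0^\infty\big(G_0(s)-A\mathbf 1\{s>1\}\big)\frac{\mathrm ds}s=-\int_0^\infty z^{-1-\alpha}\varphi(z)\log z\dd z .
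\]
The right side is the derivative of $A=-\Gamma(-\alpha)$ in $\alpha$, which equals $-A\psi(-\alpha)$. The first two estimates of $I$ follow from the bounds on $\rho$. The third follows from
\[
\int_b^\infty\varphi(z)z^{-2}\dd z=\rho(b)+\int_b^\infty\me^{-z}\frac{\mathrm dz}z=1+\psi(1)-\log b+o(1).
\]
Finally, (iii) follows by dominated convergence from
\[
\Psi(b,h)=b^{2\alpha-2}\int_0^{bh}\!\!\int_0^{bh}(st)^{-1-\alpha}\varphi(s)\varphi(t)\rho(st/b^2)\dd s\dd t .\qedhere
\]
\end{proof}

\subsection{Variance of the number of triangles}

\begin{lemma}\label{lem:var}
Let $R(h)=\tri_k(h)-N_kt(h)$ and $h_*=\min\{h,n/k\}$. Uniformly in $h\le n^{\gamma_1}$,
\[
\expec^*[R(h)^2]\lesssim\xi_n(mt(h))^2+mt(h)+
\begin{cases}
\lambda^2\Big(\dfrac{h_*^\alpha}{mk}+\dfrac{h_*^{1+\alpha}}n+n^{-\delta}\Big)&\text{for }k\le\sqrt n,\\[8pt]
n^{-\delta}(k^2f_0)^2&\text{for }k>\sqrt n.
\end{cases}
\]
\end{lemma}

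\begin{proof}
Write $t=t(h)$. By Lemma~\ref{lem:reg}(iii), no vertex of degree $k$ is admissible, so every term in the expansion of $R(h)^2$ is a pattern. Proposition~\ref{prop:pattern} gives
\[
\expec[N_k^2]=(1+O(\xi_n))(\nu+\nu^2),\qquad \expec[N_k\tri_k(h)]=(1+O(\xi_n))(\nu+\nu^2)t .
\]
For $k>n^{\gamma_0}$ only the upper bound is needed for patterns with two roots, because then $\nu\lesssim n^{-\delta}$. Likewise, pairs of triangles without a common non-root contribute at most $(1+O(\xi_n))(\nu+\nu^2)t^2$ to $\expec[\tri_k(h)^2]$. Here we use $(k)_4\le(k)_2^2$ when the roots coincide. These terms leave $O(\xi_n(\nu+\nu^2)t^2)$ in the upper bound for $\expec[R(h)^2]$.

The remaining pairs are identical, or share the root and one non-root, or have different roots and share one or two non-roots. By \eqref{eq:star} and $\nu\le m$, their contribution to $\expec^*[R(h)^2]$ is $O(mt+mV_1+m^2V_2+m^2V_3)$, where
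\[
V_i=n\sum_{x\le h}p_x\varphi\Big(\frac{kx}\ell\Big)^ig(x)^2\quad(i=1,2),\qquad
V_3=n^2\sum_{x,y\in\cD\cap[1,h]}p_xp_y\varphi\Big(\frac{kx}\ell\Big)^2\varphi\Big(\frac{ky}\ell\Big)^2\varphi\Big(\frac{xy}\ell\Big).
\]
Let $k\le\sqrt n$. Use $g(x)\lesssim k(x/n)^\alpha$ and $\varphi(xy/\ell)\le1$, and split the sums at $n/k$. This gives
\begin{equation}\label{eq:V}
\begin{gathered}
mV_1\lesssim mk^3n^{-2\alpha}h_*^\alpha=\lambda^2\frac{h_*^\alpha}{mk},\qquad
m^2V_2\lesssim m^2k^4n^{-1-2\alpha}h_*^{1+\alpha}=\lambda^2\frac{h_*^{1+\alpha}}n,\\
m^2V_3\lesssim m^2(k^2n^{-1}h_*^{1-\alpha})^2=\lambda^2(h_*/n)^{2-2\alpha}\le\lambda^2n^{-\delta}.
\end{gathered}
\end{equation}
Let $k>\sqrt n$. Then $m=1$, $V_2\le V_1$ and $V_3\lesssim t$. The bound $g(x)\lesssim x(k/n)^\alpha$ gives $V_1\lesssim k^2f_0h^{1-\alpha}$. This suffices because $k^2f_0\ge n^{1-\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:major}]
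In all three cases $H/\sqrt n\to\infty$; for $k\ll\sqrt n$ this follows from \eqref{eq:Lam}. By \eqref{eq:fPsi} and Lemma~\ref{lem:Psi}, $f(KH)\sim F_n$, and hence $mt(KH)\to\infty$.

The last term in Lemma~\ref{lem:var} is $o((mt(KH))^2)$. For $k\ll\sqrt n$ it is $O(\lambda^2)$ by the definition of $H$, while $mt(KH)\asymp\lambda\Lambda$ and $\Lambda\to\infty$. For $k\asymp\sqrt n$ it is $o(\lambda^2)$, since $h_*\lesssim\sqrt n$, while $mt(KH)\asymp\lambda$. For $k\gg\sqrt n$ we have $t(KH)\asymp k^2f_0$. Thus $R(KH)/(mt(KH))\plim0$, and the claim follows because $m/N_k$ is tight.
\end{proof}

\section{Minor contributions}\label{sec:minor}

The triangles with a degree above $KH$ need not be negligible in expectation. We show instead that they are unlikely to exist.

\begin{proof}[Proof of Proposition~\ref{prop:minor}]
By Proposition~\ref{prop:pattern}, Lemma~\ref{lem:inadm} and \eqref{eq:star}, the triangles with $D_u\notin\cD$ or $D_v\notin\cD$ contribute $O(n^{-\delta}mk^2f_0)$ to $\expec^*[\tri_k]$. Markov's inequality handles them, with $\delta/2$ in place of $\delta$.

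It remains to bound the $\prob^*$-probability that a vertex of degree $k$ has a neighbor $u$ with $D_u>KH$. The expected number of such edges is at most a constant times
\[
mn\sum_{x>KH}p_x\varphi(kx/\ell)\lesssim\min\big\{mk(KH)^{-\alpha},\ mn(KH)^{-1-\alpha}\big\}.
\]
This is at most $K^{-\alpha}$ if $H=(mk)^{1/\alpha}$ or $m=1$. Otherwise $H=n^{1/(1+\alpha)}$ and $\prob(N_k\ge1)\gtrsim1$, so that $\prob^*(\max_iD_i>KH)\lesssim K^{-1-\alpha}$.
\end{proof}

\section{Distributional limits}\label{sec:limits}

\subsection{Comparison with a Poisson model}
The \emph{Poisson model} has $N\sim\mathrm{Po}^+(\nu)$ roots of weight $k$ and, independently for each $x\in\cD$, a Poisson$(np_x)$ number of non-roots of weight $x$. Two vertices of weights $y,y'$ that are not both roots are joined independently with probability $\varphi(yy'/\ell)$. In $G$, we take as roots the vertices of degree $k$, and as non-roots the vertices $u$ with $D_u\in\cD$, with weight $D_u$. In either model, a \emph{pattern count} is a sum, over the copies of a pattern, of a non-negative function of the weights.

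\begin{lemma}\label{lem:transfer}
Let $k\le n^{\gamma_0}$ and let $X_n$ be a pattern count with polynomially bounded terms. Suppose that in the Poisson model
\begin{enumerate}
\item $\limsup_n\expec[X_n^q]\le(cq)^{2q}$ for some $c$ and all $q\ge1$;
\item $k\to\infty$, or patterns with $\chi_F\ne1$ contribute $o(1)$ to each mixed moment of $(N/m,X_n)$.
\end{enumerate}
Then the L\'evy--Prokhorov distance between the law of $(N_k/m,X_n)$ under $\prob^*$ and that of $(N/m,X_n)$ in the Poisson model tends to zero.
\end{lemma}

\begin{proof}
Each mixed moment is a finite sum of expected pattern counts. In the Poisson model $\expec[(N)_r]=\nu^r/(1-\me^{-\nu})$. By Proposition~\ref{prop:pattern} and Lemma~\ref{lem:Nk}, the term of a pattern $F$ under $\prob^*$ is $(1+o(1))\chi_F$ times its term in the Poisson model. So the mixed moments are bounded and differ by $o(1)$.

Both sequences of laws are therefore tight, and their limits along a common subsequence have the same moments. By (i), every non-negative linear combination of the two coordinates has limiting moments $M_q$ with $\sum_qM_q^{-1/(2q)}=\infty$. By Carleman's criterion on the half-line, these determine its law. Hence the two limits have the same Laplace transform.
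\end{proof}

\subsection{Proof of Theorem~\ref{thm:few}}
In all three cases $\lambda\lesssim1$, so that $k\lesssim n^{\alpha/2}\ll n^{\gamma_0}$. By Proposition~\ref{prop:minor}, $\tri_k=\tri_k(KH)$ with probability $1-O(K^{-\alpha})-o(1)$. We fix $K$, allow constants to depend on it, and let $K\to\infty$ at the end.

\emph{Part (i).} By \eqref{eq:star}, \eqref{eq:fPsi} and Lemma~\ref{lem:Psi}(i), $\expec^*[\tri_k(KH)]\lesssim\lambda\Lambda\to0$.

\emph{Part (ii).} Here $\prob(N_k\ge1)\to1$. Also $k\to\infty$, since $\lambda\gtrsim n^{1-\alpha}k^{-\alpha}$. By \eqref{eq:Lam}, $\Lambda\to\infty$, and so $\lambda\to0$. Lemma~\ref{lem:Psi}(ii) gives $mt(KH)\sim\kappa\lambda\Lambda/2\to\theta$. Let $W_q$ be the number of ordered $q$-tuples of vertex-disjoint triangles counted by $\tri_k(KH)$. By Proposition~\ref{prop:pattern}, $\expec[W_q]\to\theta^q$.

Now count such $q$-tuples together with one further triangle that meets them. By Proposition~\ref{prop:pattern} and \eqref{eq:g}, the further triangle multiplies the expectation by at most a constant times the following factor, according to which of its vertices are already present:
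\begin{center}
\begin{tabular}{ll}
only the root & $t(KH)\lesssim1/m$,\\
the root and one non-root & $k(H/n)^\alpha\le\lambda$,\\
only one non-root & $m(kH/n)\,k(H/n)^\alpha\le\lambda$,\\
only the two non-roots & $m(kH/n)^2\le\lambda$,\\
all three vertices & $kH/n\lesssim n^{\alpha/2-\alpha/(1+\alpha)}$.
\end{tabular}
\end{center}
In the last case the further triangle needs a new edge at its root. All these factors tend to zero.

Let $X$ be the number of counted triangles that meet no other counted triangle. We have shown that $\expec[W_q-(X)_q]\to0$ for every $q$. Thus $X\dlim\mathrm{Poisson}(\theta)$, and the case $q=1$ shows that $\prob(\tri_k(KH)\ne X)\to0$.

\emph{Part (iii).} Here $H\asymp\sqrt n$. Let $X_n$ count the triangles with $D_u,D_v\in[\varepsilon\sqrt\ell,K\sqrt\ell]$. By $\varphi(z)\le z$, the $\prob^*$-expected number of other triangles with $D_u,D_v\le K\sqrt\ell$ is $O((\varepsilon K)^{1-\alpha})$.

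In the Poisson model, keep only the non-roots with weights in this interval, and divide their weights by $\sqrt\ell$. The neighbors of each root form a Poisson process whose intensity converges weakly to $\zeta s^{1-\tau}\dd s$ on $[\varepsilon,K]$. Two given roots have a common neighbor with probability $O(k/\sqrt n)=o(1)$. So $(N,X_n)$ converges to the claimed limit, with the points $s_i$ restricted to $[\varepsilon,K]$.

Let $V$ be the number of edges at the roots, so that $X_n\le V^2$. Each moment of $V$ is bounded, since $\nu$ is bounded and every non-root in a pattern contributes a bounded factor. The limit of $V$ is a sum of $\mathrm{Po}^+(\nu_0)$ many independent Poisson variables, which has exponential moments. Hence Lemma~\ref{lem:transfer} applies. Letting $\varepsilon\to0$ and then $K\to\infty$ finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:fluct}}
Put $a=k/(\mu k_*)=kn^{1/(1+\alpha)}/\ell$. Our assumptions give $\xi_n\Lambda^2\to0$ and $\lambda\Lambda\ll\lambda^2$. They also give $H\gg\sqrt n$, since $(mk)^2=m\lambda n^\alpha$. For $h\lesssim H$ we have $mt(h)\lesssim\lambda\Lambda$, so Lemma~\ref{lem:var} becomes
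\begin{equation}\label{eq:R}
\lambda^{-2}\expec^*[R(h)^2]\lesssim\frac{h_*^\alpha}{mk}+\frac{h_*^{1+\alpha}}n+o(1).
\end{equation}
An error $E$ in $\tri_k$ changes $\Phi(k)$ by $O((m/N_k)|E|/\lambda)$.

\emph{Part (iii).} Here $a\to\infty$ and $H=n^{1/(1+\alpha)}$. Take $h=KH$. As $h_*\le n/k$, the right side of \eqref{eq:R} is $O(a^{-1-\alpha})+o(1)=o(1)$. Since $kh/\ell=Ka\to\infty$, \eqref{eq:fPsi} and Lemma~\ref{lem:Psi}(ii) give
\[
\frac{f(KH)}{\kappa n^{-\alpha}}=\log(\ell/k^2)+2\psi(2)-\psi(2-\tau)+o(1).
\]
Proposition~\ref{prop:minor} completes the proof.

\emph{Part (iv).} Now $k\le n^{\gamma_0}$ and $kH\lesssim n$. Passing to subsequences, we may assume that $k$ is bounded or tends to infinity. Fix $0<\varepsilon<1<K$. Call an error \emph{negligible} if it tends to zero in probability as $n\to\infty$, then $\varepsilon\to0$, and then $K\to\infty$. Call $u$ a \emph{hub} if $\varepsilon H<D_u\le KH$. Let $Y_u$ be its number of neighbors of degree $k$, and let
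\[
S=\frac1{mk}\sum_{u\text{ hub}}Y_uD_u^\alpha .
\]

\emph{Step 1: moments of $S$.}
Put $z=nH^{-1-\alpha}\ge1$ and $\omega=H^\alpha/(mk)\le1$, so that $kH/n=1/(mz\omega)$. Expand $\expec[S^q]$ in the Poisson model according to which roots and which hubs coincide. There are at most $q^{2q}$ terms. A term with $r$ roots, $q'$ hubs and $e$ distinct edges has $r,q'\le e\le q$. With $c=c(\varepsilon,K)$, it is at most
\begin{equation}\label{eq:Smom}
c^qm^rz^{q'}(kH/n)^e\omega^q=c^qm^{r-e}z^{q'-e}\omega^{q-e}\le c^qm^{r-e}.
\end{equation}
If $k$ is bounded, then $m\to\infty$, and $\chi_F\ne1$ forces $e>r$. Additional factors $N/m$ change these bounds only by constants. So Lemma~\ref{lem:transfer} applies to $S$.

\emph{Step 2: triangles with no hub or two hubs.}
By \eqref{eq:R}, $\expec^*[R(\varepsilon H)^2]\lesssim\lambda^2(\varepsilon^\alpha+o(1))$. By \eqref{eq:fPsi} and Lemma~\ref{lem:Psi}(ii),
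\[
\frac{f(\varepsilon H)}{\kappa n^{-\alpha}}=2\log(\varepsilon H)-\log\ell-\psi(2-\tau)+O(\varepsilon)+o(1).
\]
The $\prob^*$-expected number of triangles with two hubs is $O(mk^2(\varepsilon H)^{-2\alpha})=o(\lambda)$.

\emph{Step 3: triangles with one hub.}
Let $\tri'$ be their contribution to $\tri_k(KH)$. Define $\tilde g$ as $g$ in \eqref{eq:g}, but summing only over $y\in\cD\cap[1,\varepsilon H]$. Substitute $s=xy/\ell$ and use $k\ll\sqrt n\ll H$. This shows that, uniformly in $x\in(\varepsilon H,KH]$,
\begin{equation}\label{eq:gt}
\tilde g(x)=(1+o(1))(CA/\mu)\,k\,(x/\ell)^\alpha .
\end{equation}
Put $S'=(1-1/k)\sum_{u\text{ hub}}Y_u\tilde g(D_u)\asymp\lambda S$. Both $\tri'$ and $S'$ are sums over edges $wu$ between a root and a hub. Expand $\expec^*[(\tri'-S')^2]$ over pairs of such edges $wu$ and $w'u'$. Set aside the terms of $(\tri')^2$ in which the two triangles have the same third vertex $v$.

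By Proposition~\ref{prop:pattern}, the four remaining expectations agree up to relative errors $O(\xi_n)$ if $w\ne w'$, and $O(\xi_n+1/k)$ if $w=w'$. By \eqref{eq:Smom} with $q=2$, what is left after cancellation is
\[
O\big(\lambda^2(\xi_n+\omega/k+1/(mk))\big)=o(\lambda^2),
\]
where we used $\omega/k=(H/n)^\alpha/\lambda$. Among the terms set aside, those with $u=u'$ contribute $O(\lambda+\lambda^2n^{-\delta})$, by \eqref{eq:V}. In those with $u\ne u'$, the only common non-root is $v$, and $D_v\le\varepsilon H$. They contribute $O(mV_1+m^2V_2)$ with $h=\varepsilon H$, which is $O(\lambda^2\varepsilon^\alpha)$. Hence $(\tri'-S')/\lambda$ is negligible.

Together with Step 2, \eqref{eq:gt} and Proposition~\ref{prop:minor}, this shows that up to a negligible error
\begin{equation}\label{eq:PhiS}
\Phi(k)-\frac2{1+\alpha}\log n=\frac{2\mu}C\,\frac m{N_k}\,S+2\log(\varepsilon x_0),\qquad x_0=Hn^{-1/(1+\alpha)}.
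\end{equation}

\emph{Step 4: identifying the law.}
By Step 1, we may evaluate the right side of \eqref{eq:PhiS} in the Poisson model, jointly with $N/m$. Given $N$, the hubs with $Y_u\ge1$ form a Poisson process of total mass $O(N/m)$. So replacing their intensity $np_x$ by the density $Cnx^{-\tau}$ changes the law by $o(1)$ in the L\'evy--Prokhorov distance. After dividing the weights by $n^{1/(1+\alpha)}$, the right side of \eqref{eq:PhiS} becomes
\begin{equation}\label{eq:Ztr}
\frac2{CNa}\sum_{\varepsilon x_0<x_i\le Kx_0}Y_ix_i^\alpha+2\log(\varepsilon x_0),
\end{equation}
in the notation of \eqref{eq:Z}. Given $N$, and for $0<y'<y$, the points in $(y',y]$ contribute to the normalized sum in \eqref{eq:Z} a mean and a variance of
\[
2\int_{y'}^y\rho(ax)\frac{\mathrm dx}x=2\log(y/y')+O(ay)
\qquad\text{and}\qquad
O\Big(\frac{y^\alpha}{Na}+y^{1+\alpha}\Big).
\]
This shows that the limit \eqref{eq:Z} exists. Now $x_0\asymp\min\{1,(ma)^{1/\alpha}\}$, and $m/N$ and $N/m$ are tight. Taking $y=\varepsilon x_0$ shows that the compensated contribution of the points below $\varepsilon x_0$ is negligible. The expected number of points above $Kx_0$ with $Y_i\ge1$ is $O(K^{-\alpha})$. So \eqref{eq:Ztr} differs from $Z(N,a)$ by a negligible error, which proves (iv).

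\emph{Parts (i) and (ii).} We take the limit in \eqref{eq:Ztr}. In (i) we have $a\to0$, $Na\plim\infty$ and $x_0=1$, so that $Y_i/(Na)\plim x_i$. The points $\Gamma_i=Cx_i^{-1-\alpha}/(1+\alpha)$ form a unit-rate Poisson process. Hence
\[
\frac{1+\alpha}2Z(N,a)-\log\frac C{1+\alpha}\dlim\cL .
\]
In (ii) we have $Na\plim0$ and $x_0\asymp(ma)^{1/\alpha}$. With probability tending to one, all marks in \eqref{eq:Ztr} are $0$ or $1$. The points $\Gamma_i=CNa\,x_i^{-\alpha}/\alpha$ with $Y_i=1$ converge to a unit-rate Poisson process on compact subsets of $(0,\infty)$. Hence
\[
\frac\alpha2Z(N,a)-\log\frac{CNa}\alpha\dlim\cL .
\]
Both claims now follow from (iv) and $a=kn^{-\alpha/(1+\alpha)}/\mu$. \qed

\end{document}
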